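\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\usepackage[hidelinks]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\ddiv}{div}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Res}{\mathcal{R}}
\renewcommand{\rho}{\varrho}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\allowdisplaybreaks

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{de}[theo]{Definition}
\numberwithin{equation}{section}

\title{Dissipative Solutions to a Non-Newtonian Korteweg System\\ from Fej\'er Means of Galerkin Approximations}
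\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bresch, Lacave and Szlenk on the existence of global dissipative solutions for compressible non-Newtonian capillary fluids with density-dependent viscosity on $\T^d$, $d=2,3$. The equations are not regularized. We observe that the Fej\'er means of the plain Fourier--Galerkin approximations already satisfy the relative entropy inequality for every test pair. Since this inequality is convex in the density and the momentum, one weak limit concludes the proof. The viscous stress only needs to be continuous and monotone.
\end{abstract}

\section{Introduction}

Granular flows and avalanches are often modelled by compressible fluids whose viscous stress is nonlinear in the strain rate and degenerates with the density. Global weak solutions are not known for such models in several dimensions. Bresch, Lacave and Szlenk \cite{BLS} proved that dissipative solutions exist once capillarity is included. The purpose of this note is to simplify their proof.

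The system, posed on $\T^d$ with $d\in\{2,3\}$ and $\kappa>0$, is
\begin{equation}\label{NSK}
\begin{aligned}
\partial_t\rho+\ddiv(\rho u)&=0,\\
\partial_t(\rho u)+\ddiv(\rho u\otimes u)-\ddiv(\rho\,\St(\D u))+\nabla p(\rho)-\kappa\ddiv(\rho\nabla^2\ln\rho)&=0.
\end{aligned}
\end{equation}
The initial density $\rho_0$ and momentum $\rho_0u_0$ satisfy
\begin{equation}\label{initial}
\rho_0\geq0,\qquad M:=\int_{\T^d}\rho_0\,\dd x>0,\qquad \sqrt{\rho_0}\in H^1(\T^d),\qquad \sqrt{\rho_0}\,u_0\in L^2(\T^d).
\end{equation}
The stress $\St\colon\R^{d\times d}_{\rm sym}\to\R^{d\times d}_{\rm sym}$ is continuous and monotone:
\begin{equation}\label{S}
(\St(A)-\St(B)):(A-B)\geq0\qquad\text{for all }A,B\in\R^{d\times d}_{\rm sym}.
\end{equation}
The pressure $p\in C([0,\infty))\cap C^2((0,\infty))$ satisfies, for some $\gamma>1$ and $a_1,a_2>0$,
\begin{equation}\label{P}
p(0)=0,\qquad p'>0,\qquad a_1\rho^{\gamma-1}-a_2\leq p'(\rho)\leq a_1^{-1}\rho^{\gamma-1}+a_2.
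\end{equation}

\begin{rem}
In \cite{BLS}, $\St$ is also assumed to be differentiable, with power-type growth and coercivity. We use none of these three conditions. The other hypotheses are the same.
\end{rem}

\subsection{Earlier work and statement of the result}

\paragraph{Density-dependent viscosities.} For linear $\St$, weak solutions of Korteweg systems are built on the additional entropy of Bresch and Desjardins; see \cite{BDL,Jungel,LaVa}. The relative entropy used below goes back to Bresch, Noble and Vila \cite{BNV} and to Bresch, Gisclon and Lacroix-Violet \cite{BGL}. We borrow from these works the idea of treating $\nabla\ln\rho$ as a second velocity. For relative energies of Korteweg fluids and their convexity, see also \cite{GLT}.

\paragraph{Dissipative solutions.} The notion is due to Lions \cite[Section 4.4]{Lions}. The method closest to ours is that of Lasarzik \cite{Las1,Las2} for incompressible fluids. He exploits the convexity of the solution set, and he passes to the limit in a relative energy inequality for Galerkin approximations by lower semicontinuity alone. Eiter, Lasarzik and \'Sliwi\'nski \cite{ELS} construct the related energy-variational solutions by a min--max time discretization, in particular for the Euler--Korteweg system with constant capillarity. A formulation with defect measures is used for quantum fluids in \cite{BT}.

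\paragraph{Non-Newtonian fluids.} Stresses independent of the density are treated, with defect measures, in \cite{AFN}. For \eqref{NSK}, the only proof we know is that of \cite{BLS}. It adds a mass diffusion and a $q$-Laplacian, and first constructs weak solutions of the regularized system. This requires second-order estimates on $\sqrt\rho$, strong compactness, an energy equality for weak solutions and the monotonicity method. The regularization is removed in a second limit.

\paragraph{Main result.} We prove the main theorem of \cite{BLS} in the following form.

\begin{theo}\label{main}
Assume \eqref{S} and \eqref{P}. For all data satisfying \eqref{initial}, system \eqref{NSK} has a global-in-time dissipative solution in the sense of Definition~\ref{def}.
\end{theo}

None of the steps of \cite{BLS} just listed is needed, because the relative entropy inequality does not contain $\St(\D u)$ and is convex in $(\rho,\rho u)$. Two observations replace them. First, the Galerkin scheme is globally solvable as it stands, since a nonzero trigonometric polynomial cannot vanish on a set of positive measure. Second, its error in the relative entropy inequality is linear in the test velocity, and becomes exactly zero after averaging over translations with the Fej\'er kernel. Averaging over a symmetry group is a familiar device, but we do not know an earlier use of it for this purpose.

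Section~\ref{sec2} derives the relative entropy inequality and recalls the definition of a solution. Section~\ref{sec3} solves the Galerkin scheme. Section~\ref{sec4} averages it and passes to the limit. Two elementary lemmas are proved in the Appendix. No result of \cite{BLS} is used.

\begin{rem}\label{finite}
We assume from now on that $\rho_0\in L^\gamma$. This follows from \eqref{initial} unless $d=3$ and $\gamma>3$. If it fails, the initial relative entropy is infinite, inequality \eqref{REI} below is void, and the constant state of mass $M$ satisfies Definition~\ref{def}.
\end{rem}

\paragraph{Convention.} We write $(\nabla u)_{ij}=\partial_ju_i$, $\D u=\frac12(\nabla u+\nabla u^T)$ and $(\ddiv B)_i=\sum_j\partial_jB_{ij}$. Matrices carry the Frobenius norm. Integrals without limits are over $\T^d$, and $*$ is convolution in space. Where $\rho$ may vanish, $\sqrt\rho\,\nabla\ln\rho$ means $2\nabla\sqrt\rho$.

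\section{The relative entropy inequality and dissipative solutions}\label{sec2}

Let $H(\rho)=\rho\int_1^\rho p(s)s^{-2}\,\dd s$, so that $\rho H'-H=p$ and $\rho H''=p'$. For $F=H$ or $F=p$, put $F(\rho|r)=F(\rho)-F(r)-F'(r)(\rho-r)$. Given a test pair $(r,v)$ with $r>0$, we set $w=\nabla\ln r$ and
\begin{equation}\label{Rel}
\E(t)=\int\frac\rho2\Big(|u-v|^2+\kappa|\nabla\ln\rho-w|^2\Big)+H(\rho|r)\,\dd x.
\end{equation}
With the notation $\ddiv_rB=r^{-1}\ddiv(rB)=\ddiv B+Bw$, the residuals of the test pair are
\begin{equation}\label{A}
\begin{aligned}
\A_1&=\partial_tv+(v\cdot\nabla)v-\ddiv_r\St(\D v)+\nabla H'(r)-\kappa\ddiv_r\nabla w,\\
\A_2&=\partial_tw+(v\cdot\nabla)w+\ddiv_r(\nabla v)^T,\\
\A_3&=\partial_tH'(r)+v\cdot\nabla H'(r)+p'(r)\ddiv v.
\end{aligned}
\end{equation}
Since $\nabla w$ is symmetric, the product rule gives
\begin{equation}\label{Aexp}
\A_1=\partial_tv-\kappa\nabla\ddiv w+\ddiv G+f,\qquad \A_2=\nabla g,\qquad \A_3=p'(r)g,
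\end{equation}
where
\[
G=\Big(H'(r)-\frac\kappa2|w|^2\Big)\mathbb I-\St(\D v),\qquad f=(v\cdot\nabla)v-\St(\D v)w,\qquad g=\partial_t\ln r+v\cdot w+\ddiv v.
\]
The residuals enter through
\begin{equation}\label{b}
b(t)=-\int\rho(u-v)\cdot\A_1+\kappa(\nabla\rho-\rho w)\cdot\A_2+(\rho-r)\A_3\,\dd x.
\end{equation}

We first compute $\dd\E/\dd t$ without assuming the momentum equation. Call $(\rho,u)$ a \emph{regular pair} if $\rho$ and $u$ are $C^1$ in time with values in $C^\infty(\T^d)$, $\rho>0$, and $\partial_t\rho+\ddiv(\rho u)=0$. Its momentum residual $\Res=\rho\A_1(\rho,u)$ acts on $\varphi\in W^{1,1}(\T^d)^d$ by
\begin{equation}\label{R}
\langle\Res,\varphi\rangle=\int\Big(\rho\partial_tu+\rho(u\cdot\nabla)u+\nabla p(\rho)-\kappa\ddiv(\rho\nabla^2\ln\rho)\Big)\cdot\varphi+\rho\,\St(\D u):\D\varphi\,\dd x.
\end{equation}

\begin{prop}\label{identity}
Let $(\rho,u)$ be a regular pair, and let $\ln r,v\in W^{1,1}(0,T;C^k(\T^d))$ for all $k$. Put $z=u-v$ and $y=\nabla\ln\rho-w$. Then $\E$ is absolutely continuous and
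\begin{equation}\label{dE}
\begin{aligned}
\frac{\dd\E}{\dd t}={}&b+\langle\Res,z\rangle-\int\rho\big(\St(\D u)-\St(\D v)\big):\D z\,\dd x\\
&+\int\rho\Big(z\cdot\St(\D v)y-z\cdot(\nabla v)z-\kappa\,y\cdot(\nabla v)y\Big)-p(\rho|r)\ddiv v\,\dd x.
\end{aligned}
\end{equation}
\end{prop}

Here $\ddiv\St(\cdot)$ is a distribution in $x$, and it is only paired with the smooth field $\rho z$.

\begin{proof}
Let $D_t=\partial_t+u\cdot\nabla$ and $h=H'(\rho)-H'(r)$. By \eqref{Aexp} and the continuity equation, $\A_2(\rho,u)=0$. Subtract \eqref{A} for $(r,v)$ from \eqref{A} for $(\rho,u)$, and use $\ddiv_rB=\ddiv_\rho B-By$. This gives
\begin{align*}
D_tz&=\Res/\rho-\A_1-(\nabla v)z+\ddiv_\rho\big(\St(\D u)-\St(\D v)+\kappa\nabla y\big)+\big(\St(\D v)+\kappa\nabla w\big)y-\nabla h,\\
D_ty&=-\A_2-(\nabla w)z-\ddiv_\rho(\nabla z)^T-(\nabla v)^Ty.
\end{align*}
Multiply these equations by $\rho z$ and $\kappa\rho y$, integrate and add. The left-hand side becomes $\frac{\dd}{\dd t}\int\frac\rho2(|z|^2+\kappa|y|^2)\,\dd x$. On the right we use $\int\rho\,\varphi\cdot\ddiv_\rho B\,\dd x=-\int\rho B:\nabla\varphi\,\dd x$. The capillary terms
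\[
\kappa\int\rho\Big(-\nabla y:\nabla z+(\nabla z)^T:\nabla y+z\cdot(\nabla w)y-y\cdot(\nabla w)z\Big)\dd x
\]
cancel, because $\nabla y$ and $\nabla w$ are symmetric. It remains to combine the term $-\int\rho z\cdot\nabla h\,\dd x$ with the potential energy. We have $\partial_tH(\rho|r)=h\,\partial_t\rho-(\rho-r)\partial_tH'(r)$ and $\rho\nabla h+(\rho-r)\nabla H'(r)=\nabla(p(\rho)-p(r))$. Hence
\begin{align*}
\frac{\dd}{\dd t}\int H(\rho|r)\,\dd x-\int\rho z\cdot\nabla h\,\dd x
&=\int\rho v\cdot\nabla h+(\rho-r)\big(v\cdot\nabla H'(r)+p'(r)\ddiv v-\A_3\big)\,\dd x\\
&=-\int p(\rho|r)\ddiv v+(\rho-r)\A_3\,\dd x.\qedhere
\end{align*}
\end{proof}

The definition in \cite{BLS} allows much rougher test pairs. We call $(r,v)$ \emph{admissible} on $(0,T)$ if
\begin{gather*}
0<\underline r\leq r\leq\overline r<\infty,\qquad \nabla r,\ v\in L^\infty(0,T;L^3),\qquad \Lambda:=\|\nabla v\|_{L^\infty((0,T)\times\T^d)}<\infty,\\
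\A_1,\A_2\in L^1(0,T;L^3),\qquad \A_3\in L^1(0,T;L^{3/2}).
\end{gather*}
At this regularity $\A_1$ and $\A_2$ are understood in the expanded form \eqref{Aexp}, where every term is a distribution. The condition on $\A_3$ gives $\partial_tH'(r)\in L^1(0,T;L^{3/2})$. By the chain rule, $g\in L^1(0,T;L^{3/2})$ and $\A_3=p'(r)g$ still holds. It follows from \eqref{Aexp} that $\partial_t\ln r,\partial_tv\in L^1(0,T;W^{-2,3/2})$. We always take the representatives of $\ln r$ and $v$ that are continuous on $[0,T]$ with values in $W^{-2,3/2}$. By weak compactness, the bounds on $r$, $\nabla r$, $v$ and $\nabla v$ then hold at every time.

With $K=K(\underline r,\overline r)$ from Lemma~\ref{pressure}, set
\[
C_*=(2+\sqrt d\,K)\Lambda+\kappa^{-1/2}\max_{|A|\leq\Lambda}|\St(A)|.
\]
For fixed $\kappa$, $\St$ and $p$, this constant depends only on $\underline r$, $\overline r$ and $\Lambda$.

\begin{prop}\label{gronwall}
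Let $(\rho,u)$ be a regular pair on $[0,T]$, let $(r,v)$ be admissible, and let $C\geq C_*$. Then for all $t\in[0,T]$,
\begin{equation}\label{REIR}
\E(t)\leq e^{Ct}\E(0)+\int_0^te^{C(t-s)}\big(b+\langle\Res,u-v\rangle\big)(s)\,\dd s.
\end{equation}
\end{prop}

\begin{proof}
Let $\eta_\delta\geq0$ be a standard mollifier in $x$, supported in $\{|x|\leq\delta\}$. Put $\ln r_\delta=\eta_\delta*\ln r$ and $v_\delta=\eta_\delta*v$. An index $\delta$ on any other quantity means that it is computed from $(r_\delta,v_\delta)$. For instance, $w_\delta=\eta_\delta*w$.

Proposition~\ref{identity} applies to $(r_\delta,v_\delta)$, and $\underline r\leq r_\delta\leq\overline r$, $|\nabla v_\delta|\leq\Lambda$. In \eqref{dE}, the third term is nonpositive by \eqref{S}. The last integral is at most $C_*\E_\delta$ by Young's inequality and Lemma~\ref{pressure}. Thus \eqref{REIR} holds for $(r_\delta,v_\delta)$.

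Now let $\delta\to0$, with the regular pair fixed. At every time, $(r_\delta,w_\delta,v_\delta,\nabla v_\delta)$ converges to $(r,w,v,\nabla v)$ in $L^3$, with bounds uniform in $t$. So $\E_\delta(t)\to\E(t)$ for every $t$, and the term containing $\Res$ converges. It remains to show that $b_\delta\to b$ in $L^1(0,T)$. By \eqref{Aexp},
\begin{gather*}
\A_{1,\delta}=\eta_\delta*\A_1+\ddiv(G_\delta-\eta_\delta*G)+(f_\delta-\eta_\delta*f),\\
\A_{2,\delta}=\eta_\delta*\A_2+\nabla\theta_\delta,\qquad \A_{3,\delta}=p'(r_\delta)(\eta_\delta*g+\theta_\delta),
\end{gather*}
where $\theta_\delta=v_\delta\cdot w_\delta-\eta_\delta*(v\cdot w)$. The terms containing $\eta_\delta*\A_1$, $\eta_\delta*\A_2$ and $\eta_\delta*g$ converge to the three terms of $b$. The differences $G_\delta-\eta_\delta*G$ and $f_\delta-\eta_\delta*f$ tend to zero in $L^1((0,T)\times\T^d)$. Their contribution vanishes, because $\rho(u-v_\delta)$ is bounded in $L^\infty(0,T;W^{1,\infty})$.

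For $\theta_\delta$ we use the usual commutator argument (compare \cite{DL}). We have
\[
|\theta_\delta(x)|=\Big|\int\eta_\delta(\xi)\big(v_\delta(x)-v(x-\xi)\big)\cdot w(x-\xi)\,\dd\xi\Big|\leq2\delta\Lambda\,(\eta_\delta*|w|)(x).
\]
After one integration by parts, the contribution of $\theta_\delta$ to $b_\delta$ is therefore at most $c\,\delta(1+\|\nabla w_\delta\|_{L^2})$, with $c$ independent of $t$ and $\delta$. The quantity $\delta\|\nabla w_\delta\|_{L^2}$ is bounded by a multiple of $\|w\|_{L^2}$. It tends to zero when $w$ is smooth, hence for every $w\in L^2$ by density. Dominated convergence in time ends the proof.
\end{proof}

A solution of \eqref{NSK} has $\Res=0$, which motivates the definition given in \cite{BLS}.

\begin{de}\label{def}
A pair $(\rho,u)$ is a global dissipative solution of \eqref{NSK} with data $(\rho_0,u_0)$ if, for every $T>0$:
\begin{enumerate}
\item $\rho\geq0$ and $\int\rho(t)\,\dd x=M$;
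\item $\sqrt\rho\in L^\infty(0,T;H^1\cap L^{2\gamma})$ and $\sqrt\rho\,u\in L^\infty(0,T;L^2)$;
\item for every admissible pair $(r,v)$ and every $t\in[0,T]$,
\begin{equation}\label{REI}
\E(t)\leq e^{Ct}\E(0)+\int_0^te^{C(t-s)}b(s)\,\dd s,
\end{equation}
where $\E(0)$ is computed from $(\rho_0,u_0)$, and $C$ depends on $(r,v)$ only through $\underline r$, $\overline r$ and $\Lambda$.
\end{enumerate}
\end{de}

We shall obtain \eqref{REI} for every $C\geq C_*$. Weak--strong uniqueness is built into the definition: an admissible solution $(r,v)$ with the same data has $b=0$ and $\E(0)=0$, so $\E\equiv0$.

\section{Construction of the approximate solutions}\label{sec3}

Let $X_N$ be the space of $\R^d$-valued trigonometric polynomials of degree at most $N$ in each variable. We project only the momentum equation, as in the semi-Galerkin method for inhomogeneous fluids \cite{AKM}. Write $E(t)$ for the relative entropy with respect to $(r,v)=(1,0)$, and put $C_0=\kappa^{-1/2}|\St(0)|$.

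\begin{theo}\label{galerkin}
Let $\rho^0\in C^\infty(\T^d)$ be positive and let $u^0\in X_N$. There is a regular pair $(\rho,u)$ on $[0,\infty)$, starting from $(\rho^0,u^0)$, such that for all $t\geq0$
\begin{equation}\label{gal}
u(t)\in X_N,\qquad \langle\Res(t),\varphi\rangle=0\quad\text{for all }\varphi\in X_N.
\end{equation}
Moreover, $E(t)\leq e^{C_0t}E(0)$.
\end{theo}

\begin{proof}
\textit{Step 1: Local existence.} This is the standard fixed point argument (see \cite[Chapter 7]{Feireisl}). Given $u\in C([0,\tau];X_N)$ with flow $\Phi_t$, the continuity equation is solved by
\[
\ln\rho(t,\Phi_t(x))=\ln\rho^0(x)-\int_0^t(\ddiv u)(s,\Phi_s(x))\,\dd s.
\]
All norms on $X_N$ are equivalent. Hence $\rho=\rho[u]$ is positive and $C^1$ in time with values in $C^\infty$. Also, $\ln\rho[u]\in C([0,\tau];C^3)$ depends continuously on $u$, and is bounded in terms of $N$ and of upper bounds for $\tau$, $\sup_t\|u\|$ and $\|\ln\rho^0\|_{C^3}$.

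Since $\int\rho\,\varphi\cdot\psi\,\dd x$ is a scalar product on $X_N$, \eqref{gal} can be written as $\partial_tu=F(\ln\rho,u)$. By \eqref{R}, the map $F\colon C^3\times X_N\to X_N$ is continuous and bounded on bounded sets. Let $A\geq1$ bound $\|F(\ln\rho[u],u)\|$ for $\tau\leq1$ and $\sup_t\|u-u^0\|\leq1$, and take $\tau=1/A$. The continuous map
\[
u\longmapsto u^0+\int_0^tF(\ln\rho[u],u)\,\dd s
\]
sends the ball $\sup_t\|u-u^0\|\leq1$ into the compact set of its $A$-Lipschitz elements. Schauder's theorem gives a fixed point.

The time $\tau$ depends only on $N$ and on bounds for $\|u^0\|$ and $\|\ln\rho^0\|_{C^3}$. Repeating the construction therefore gives a global solution, provided that $u$ stays bounded on bounded time intervals.

\textit{Step 2: Global bound.} The pair $(1,0)$ is admissible, with $b=0$ and $C_*=C_0$. Since $\langle\Res,u\rangle=0$, Proposition~\ref{gronwall} gives $E(t)\leq e^{C_0t}E(0)$. So on a bounded time interval $\int\rho|u|^2\,\dd x$ is bounded. By Lemma~\ref{pressure} and conservation of mass, $\rho(t)$ stays in a set
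\[
\mathcal K=\Big\{\sigma\geq0:\ \int\sigma\,\dd x=\int\rho^0\,\dd x,\ \|\sigma\|_{L^\gamma}\leq R\Big\},
\]
which is weakly compact in $L^\gamma$. The function $(\sigma,\varphi)\mapsto\int\sigma|\varphi|^2\,\dd x$ is continuous on the product of $\mathcal K$, with its weak topology, and the unit sphere of $X_N$. It is positive there, because a nonzero trigonometric polynomial vanishes only on a null set. Its minimum $c$ is thus positive, and $c\|u\|^2\leq\int\rho|u|^2\,\dd x$ is the required bound.
\end{proof}

\section{Fej\'er means and limit passage with $N\to\infty$}\label{sec4}

We now use the conservative variable $U=(\rho,m)$, $m=\rho u$, in the reflexive space $\B=W^{1,3/2}(\T^d)\times L^{3/2}(\T^d)^d$. The energy becomes
\begin{equation}\label{E}
E(U)=\int\frac{|m|^2+\kappa|\nabla\rho|^2}{2\rho}+H(\rho|1)\,\dd x.
\end{equation}
The quotient is defined as $0$ where $(\rho,\nabla\rho,m)=0$, and the integrand is $+\infty$ at all other points where $\rho\leq0$. By Lemma~\ref{convex}, $E$ is convex and weakly lower semicontinuous on $\B$, and it is finite at $U_0=(\rho_0,\rho_0u_0)$.

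For an admissible pair, expanding the squares in \eqref{Rel} gives $\E(t)=E(U(t))+L_t(U(t))$, where
\[
L_t(U)=\int\Big(\frac{|v|^2+\kappa|w|^2}2+H'(1)-H'(r)\Big)\rho-m\cdot v-\kappa\nabla\rho\cdot w+p(r)-p(1)\,\dd x.
\]
Likewise, \eqref{b} reads $b(t)=b_t(U(t))$, with $\rho u$ replaced by $m$. Since $W^{1,3/2}\subset L^3$, H\"older's inequality shows that $L_t$ and $b_t$ are \emph{continuous and affine} on $\B$, and that
\begin{equation}\label{dom}
|b_t(U)|\leq\beta(t)(1+\|U\|_\B)\qquad\text{for some }\beta\in L^1(0,T).
\end{equation}
Thus \eqref{REI} is the inequality $\mathcal F_t(U)\leq e^{Ct}\big(E(U_0)+L_0(U_0)\big)$ for the convex functional
\[
\mathcal F_t(U)=E(U(t))+L_t(U(t))-\int_0^te^{C(t-s)}b_s(U(s))\,\dd s.
\]

Let $K_N$ be the product of the one-dimensional Fej\'er kernels of degree $N$. It is even, nonnegative, positive almost everywhere, and has integral one. Convolution with $K_N$ maps vector fields into $X_N$, and converges strongly to the identity on $\B$. Jensen's inequality gives $E(K_N*U)\leq E(U)$.

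We choose the initial data as follows. The density is $\rho_N^0=K_N*\rho_0$, which is smooth and positive, with mass $M$. The velocity $u_N^0$ is the orthogonal projection of $K_N*(\rho_0u_0)/\rho_N^0$ onto $X_N$ in $L^2(\rho_N^0\,\dd x)$. Let $U_N=(\rho_N,\rho_Nu_N)$ be the solution given by Theorem~\ref{galerkin}, and set
\[
V_N=K_N*U_N.
\]
The projection does not increase the kinetic energy, and $\rho_N^0u_N^0-K_N*(\rho_0u_0)$ is orthogonal to $X_N$ in $L^2(\dd x)$. Therefore
\begin{equation}\label{data}
E(U_N(0))\leq E(K_N*U_0)\leq E(U_0),\qquad V_N(0)=K_N*K_N*U_0\to U_0\quad\text{in }\B.
\end{equation}

\begin{prop}\label{fejer}
The density of $V_N(t)$ has mass $M$, and $E(V_N(t))\leq e^{C_0t}E(U_0)$ for all $t\geq0$. For every pair admissible on $(0,T)$, every $C\geq C_*$ and every $t\in[0,T]$,
\begin{equation}\label{exact}
\mathcal F_t(V_N)\leq e^{Ct}\big(E(U_0)+L_0(V_N(0))\big).
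\end{equation}
\end{prop}

\begin{proof}
The first two claims follow from conservation of mass, Jensen's inequality, Theorem~\ref{galerkin} and \eqref{data}.

For $\xi\in\T^d$, the translate $U_N^\xi(t,x)=U_N(t,x-\xi)$ again comes from a regular pair, and has the same energy as $U_N$. Apply Proposition~\ref{gronwall} to it, and change variables in the residual term. With $\Res_N$ the residual of $(\rho_N,u_N)$, we get
\[
\mathcal F_t(U_N^\xi)\leq e^{Ct}\big(E(U_N(0))+L_0(U_N^\xi(0))\big)+\int_0^te^{C(t-s)}\big\langle\Res_N,u_N-v(s,\cdot+\xi)\big\rangle\,\dd s.
\]
Multiply by $K_N(\xi)$ and integrate in $\xi$. The average of the residual term is
\[
\int_0^te^{C(t-s)}\langle\Res_N,u_N-K_N*v\rangle\,\dd s=0,
\]
by \eqref{gal}, since $u_N-K_N*v$ takes values in $X_N$. The average of $U_N^\xi$ is $V_N$. As $\mathcal F_t$ is convex and $L_0$ is affine, Jensen's inequality and \eqref{data} give \eqref{exact}.
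\end{proof}

\subsection{Proof of Theorem~\ref{main}}

By Proposition~\ref{fejer} and Lemma~\ref{convex}, $\|V_N(t)\|_\B\leq c\,e^{C_0t}$ for all $N$ and $t$. So $(V_N)$ is bounded in the reflexive space $L^2\big((0,\infty),e^{-(2C_0+1)t}\dd t;\B\big)$, and has a weakly convergent subsequence. By Mazur's lemma, there are finite convex combinations $W_n$ of $\{V_N:N\geq n\}$ that converge strongly in this space. After extraction, $W_n(t)$ converges in $\B$ for almost every $t$. By \eqref{data}, $W_n(0)\to U_0$.

For every $t\geq0$, let $U(t)=(\rho,m)(t)$ be a weak subsequential limit of the bounded sequence $W_n(t)$. Then $U(0)=U_0$, and $W_n(t)\to U(t)$ strongly for almost every $t$, so $U$ is measurable. No test pair has been used in the choice of $U$.

By convexity, all the conclusions of Proposition~\ref{fejer} hold with $W_n$ in place of $V_N$. Fix $t$, and let $n\to\infty$ along the subsequence defining $U(t)$. Weak lower semicontinuity gives
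\[
\int\rho(t)\,\dd x=M,\qquad E(U(t))\leq e^{C_0t}E(U_0).
\]
By Lemma~\ref{convex}, $m=\rho u$, and $(\rho,u)$ satisfies items 1 and 2 of Definition~\ref{def}. In \eqref{exact}, the functional $E+L_t$ is weakly lower semicontinuous, and the time integral converges by \eqref{dom} and dominated convergence. Hence
\[
\mathcal F_t(U)\leq e^{Ct}\big(E(U_0)+L_0(U_0)\big)
\]
for every admissible pair and every $C\geq C_*$. This is \eqref{REI}. \qed

\begin{appendices}
\section{Two elementary lemmas}

\subsection{The pressure}

The following comparison is standard in the relative entropy method.

\begin{lem}\label{pressure}
Given $0<\underline r\leq\overline r$, there is $K>0$ such that, for all $\rho\geq0$ and $r\in[\underline r,\overline r]$,
\[
K^{-1}\rho^\gamma-K\leq H(\rho|r)\leq K(1+\rho^\gamma),\qquad |p(\rho|r)|\leq KH(\rho|r).
\]
\end{lem}

\begin{proof}
By \eqref{P}, $p(s)=O(s)$ near $0$, so $H$ is continuous on $[0,\infty)$. It is strictly convex, so $H(\rho|r)>0$ for $\rho\neq r$. For large $\rho$, $H''(\rho)=p'(\rho)/\rho$ is comparable to $\rho^{\gamma-2}$. Integrating twice, we find $R$ such that $H(\rho|r)$ is comparable to $\rho^\gamma$ for $\rho\geq R$, uniformly in $r$. In that range we also have $p(\rho|r)=O(\rho^\gamma)$.

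On the compact set $[0,R]\times[\underline r,\overline r]$, the function $H(\rho|r)$ is bounded. By Taylor's formula, the quotient $p(\rho|r)/H(\rho|r)$ extends continuously to $\rho=r$, with value $p''(r)/H''(r)$. So it is bounded as well.
\end{proof}

\subsection{The energy}

\begin{lem}\label{convex}
The functional \eqref{E} is convex and weakly lower semicontinuous on $\B$. It is finite exactly when $\rho\geq0$, $\sqrt\rho\in H^1\cap L^{2\gamma}$ and $m=\rho u$ with $\sqrt\rho\,u\in L^2$. In that case $\int|\nabla\rho|^2/\rho\,\dd x=4\|\nabla\sqrt\rho\|_{L^2}^2$, and
\[
\|\sqrt\rho\,u\|_{L^2}^2+\|\sqrt\rho\|_{H^1}^2+\|\rho\|_{L^\gamma}^\gamma+\|U\|_\B\leq c\,(1+E(U)).
\]
\end{lem}

\begin{proof}
For $\rho\geq0$, our convention gives $|\zeta|^2/(2\rho)=\sup_{e}\,(e\cdot\zeta-\frac12\rho|e|^2)$. So the integrand of $E$ is a nonnegative, convex, lower semicontinuous function of $(\rho,\nabla\rho,m)$. By Fatou's lemma $E$ is lower semicontinuous on $\B$. Being convex, it is weakly lower semicontinuous.

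If $E(U)<\infty$, then $\rho\geq0$, and $m$ and $\nabla\rho$ vanish almost everywhere on $\{\rho=0\}$. Put $u=m/\rho$ on $\{\rho>0\}$ and $u=0$ elsewhere. Letting $\varepsilon\to0$ in $2\nabla\sqrt{\rho+\varepsilon}=\nabla\rho/\sqrt{\rho+\varepsilon}$ shows that $\sqrt\rho\in H^1$, with the stated identity. The estimate and the converse follow from Lemma~\ref{pressure}, the embedding $H^1\subset L^6$, and H\"older's inequality applied to $\nabla\rho=2\sqrt\rho\,\nabla\sqrt\rho$ and $m=\sqrt\rho\,(\sqrt\rho\,u)$.
\end{proof}
\end{appendices}

\end{document}
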